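\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Optimal-time algorithms for Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the time needed to approximate the partition function of a Gibbs point process whose pair potential is superstable, piecewise Lipschitz, of finite range, and accessed through its values. Under a zero-freeness assumption near $[0,\lambda]$, an $\eps$-approximation at activity $\lambda$ in a box of volume $V$ in $\R^d$ can be computed deterministically in time $O((V/\eps)^d)$, and by a randomized algorithm in time $O((V/\eps)^{2d/(d+2)})$. The exponents depend on neither the potential nor the activity, and we prove matching lower bounds. The previous deterministic bound, due to Jenssen, Michelen and Ravichandran, was $\exp(O(\log^3(V/\eps)))$. For potentials that are only stable we obtain the optimal number of evaluations and time $\exp(O(\log^2(V/\eps)))$.
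\end{abstract}

\maketitle

\section{Introduction}

A Gibbs point process describes a gas of particles in $\R^d$ that interact through a pair potential. The standard examples are the hard-sphere, Strauss and Lennard-Jones gases \cite{Ruelle}. The thermodynamics of such a gas is encoded in its partition function, a series of integrals of unbounded dimension, and a basic algorithmic task is to approximate it within a factor $e^{\eps}$ in a box of volume $V$.

Jenssen, Michelen and Ravichandran \cite{JMR} gave a deterministic algorithm for this task with runtime $\exp(O(\log^3(V/\eps)))$. It applies to stable, piecewise Lipschitz potentials of finite range throughout the zero-free regime. There is a natural limit to how far this can be improved. The second coefficient of the cluster expansion is roughly $\frac V2\int(e^{-\phi}-1)$, and integrating a Lipschitz function of $d$ variables to accuracy $\eps/V$ takes of order $(V/\eps)^d$ evaluations, or $(V/\eps)^{2d/(d+2)}$ if randomness is allowed \cite{Bakhvalov}.

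We show that for superstable potentials, which include all the examples above, both limits are attained. Up to a constant factor, the whole partition function costs no more than this one $d$-dimensional integral.

\subsection{Formal definition of the model}

A \emph{pair potential} is an even measurable function $\phi:\R^d\to\R\cup\{+\infty\}$. A configuration $X=(x_1,\dots,x_k)$ has size $|X|=k$ and energy $H(X)=\sum_{i<j}\phi(x_i-x_j)$. For bounded measurable $S\subset\R^d$, the \emph{partition function} at activity $\lambda$ is
\[
Z_S(\lambda)=\sum_{k\ge0}\frac{\lambda^k}{k!}\int_{S^k}e^{-H(X)}\,dX .
\]
For a positive integer $n$ we write $\Lambda_n=[-n,n]^d$ and $V=|\Lambda_n|$. An \emph{$\eps$-approximation} to $Z$ is a number between $e^{-\eps}Z$ and $e^{\eps}Z$.

A \emph{cell} is a cube $v+[0,1)^d$ with \emph{index} $v\in\Z^d$. Let $n_Q(X)$ be the number of points of $X$ in the cell $Q$, and put $\Theta(X)=\sum_Qn_Q(X)^2$. The potential is \emph{superstable} if there are $a,B>0$ with
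\begin{equation}\label{eq:ss}
H(X)\ge a\Theta(X)-B|X|\qquad\text{for all }X .
\end{equation}
It is \emph{stable} if this holds with $a=0$, and \emph{repulsive} if $\phi\ge0$. Adding any positive constant to a stable potential on any neighborhood of the origin makes it superstable. In particular, the hard-sphere, Strauss and truncated Lennard-Jones potentials are superstable.

\subsection{Statement of results}

We use the two assumptions of \cite{JMR}.

\begin{assumption}\label{as:reg}
There are compact, centrally symmetric convex sets $K_1\subset\dots\subset K_\ell$ with $[-1/R,1/R]^d\subset K_1$ and $K_\ell\subset[-R,R]^d$, such that $\phi=0$ outside $K_\ell$ and $e^{-\phi}$ is $L$-Lipschitz on each $K_\nu\setminus K_{\nu-1}$, where $K_0=\emptyset$. Computation is over the reals. Each elementary operation, evaluation of $e^{-\phi}$, or test of membership in some $K_\nu$ costs one unit.
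\end{assumption}

\begin{assumption}\label{as:zf}
There are $\delta,C>0$ such that for every bounded measurable $S$, and every complex $z$ at distance less than $\delta$ from $[0,\lambda]$, we have $Z_S(z)\ne0$ and $|\log Z_S(z)|\le C|S|$. Here $\log Z_S$ is the analytic branch vanishing at $0$.
\end{assumption}

\noindent\textbf{Asymptotic notation.} Implicit constants may depend on $d,\ell,L,R,a,B,\lambda,\delta,C$. Our algorithms use only these parameters, evaluations of $e^{-\phi}$, and membership tests.

\begin{theorem}\label{th:main}
Let $\phi$ be a superstable potential satisfying Assumption~\ref{as:reg}, and suppose that Assumption~\ref{as:zf} holds at $\lambda>0$. For all $n\ge1$ and $\eps\in(0,1)$, an $\eps$-approximation to $Z_{\Lambda_n}(\lambda)$ can be computed
\begin{enumerate}
\item[(i)] deterministically, in time $O((V/\eps)^d)$;
\item[(ii)] with probability at least $3/4$, in time $O((V/\eps)^{2d/(d+2)})$.
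\end{enumerate}
\end{theorem}

Let $B_\phi$ be the least constant in the definition of stability, and let $\hat C_\phi=\int(1-e^{-|\phi|})$. As recorded in \cite[Section 1.2]{JMR}, Assumption~\ref{as:zf} holds for $\lambda<(e^{1+B_\phi}\hat C_\phi)^{-1}$ by \cite{PY}. For repulsive $\phi$ it holds for $\lambda<e/\Delta_\phi$ by \cite{MPcc}, where $\Delta_\phi\le\hat C_\phi$ is the potential-weighted connective constant.

\begin{corollary}
Let $\phi$ satisfy Assumption~\ref{as:reg}. The runtimes of Theorem~\ref{th:main} are achieved if $\phi$ is superstable and $\lambda<(e^{1+B_\phi}\hat C_\phi)^{-1}$. They are also achieved if $\phi$ is repulsive, $\phi(0)>0$ and $\lambda<e/\Delta_\phi$.
\end{corollary}

Neither runtime can be improved, even for small perturbations of the hard-sphere potential. Fix a repulsive $\phi_0$ satisfying Assumption~\ref{as:reg} with $\phi_0(0)>0$, fix $\theta\in(0,1)$, and let $Q_0=(R,R+1)\times(0,1)^{d-1}$. Let $\cF$ consist of the potentials with $e^{-\phi}=e^{-\phi_0}-g$, where $g\ge0$ is even, $\theta$-Lipschitz and zero outside $\pm Q_0$. These satisfy \eqref{eq:ss} and Assumption~\ref{as:reg} with common constants and common convex sets. For $\lambda<1/(e(\hat C_{\phi_0}+2\theta))$, the cluster expansion gives Assumption~\ref{as:zf} with common constants too.

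\begin{theorem}\label{th:lower}
Fix $\lambda>0$. Let $n\ge R+1$ and let $V/\eps$ be sufficiently large. A deterministic algorithm that outputs an $\eps$-approximation to $Z_{\Lambda_n}(\lambda)$ for every $\phi\in\cF$ makes $\Omega((V/\eps)^d)$ evaluations of $e^{-\phi}$ in the worst case. A randomized algorithm with success probability $3/4$ makes $\Omega((V/\eps)^{2d/(d+2)})$.
\end{theorem}

This is a bound in the evaluation model of Assumption~\ref{as:reg}. It does not exclude faster algorithms tailored to one explicit potential.

The theorem of \cite{JMR} also covers the borderline potentials that are stable but not superstable. For these we do not obtain the optimal runtime. We do obtain the optimal number of evaluations, along with a better runtime than in \cite{JMR}.

\begin{theorem}\label{th:stable}
Let $\phi$ be a stable potential satisfying Assumptions~\ref{as:reg} and~\ref{as:zf}. An $\eps$-approximation to $Z_{\Lambda_n}(\lambda)$ can be computed deterministically with $O((V/\eps)^d)$ evaluations and membership tests, in time $\exp(O(\log^2(V/\eps)))$.
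\end{theorem}

\subsection{Context and related work}

For spin systems on graphs of bounded degree, Barvinok's interpolation method \cite{Barvinok} runs in polynomial time by work of Patel and Regts \cite{PR}. The exponent grows as the zero-free region narrows. In the continuum, the best published deterministic bound that we know for general potentials is that of \cite{JMR}.

For hard spheres with $\lambda<e/\hat C_\phi$, Friedrich, G\"obel, Katzmann, Krejca and Pappik \cite{FGKKP} obtained time $\exp(O(\log^2(V/\eps)))$ by reducing to a hard-core model of large degree. Yin and Zhang \cite{YZ} recently gave a deterministic polynomial-time algorithm for such hard-core models. Together with the reduction, this gives polynomial time for hard spheres in that range, with an exponent depending on the distance to the threshold.

Among randomized algorithms, that of Michelen and Perkins \cite{MPssm} takes time $O(V^3\eps^{-2}\log(V/\eps))$ for repulsive potentials of finite range and $\lambda<e/\Delta_\phi$. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{spectral} have since proved rapid mixing and zero-freeness for repulsive potentials up to a spectral threshold. Theorem~\ref{th:main}(ii) is subquadratic in both $V$ and $1/\eps$ in every dimension, and linear in the plane. See \cite{CCLZ} for subquadratic counting in discrete systems, and \cite{HB} for the evaluation complexity of log-partition integrals of fixed dimension.

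\subsection{Our approach}

As in \cite{JMR}, we begin with interpolation, which reduces the problem to $O(\log(V/\eps))$ Taylor coefficients. Interpolation magnifies errors in individual coefficients by a power of $V/\eps$ that depends on the zero-free region. To avoid this loss, we measure all errors after analytic continuation.

This requires bounds on partition functions with pinned particles at complex activity, which we deduce from zero-freeness in Section~\ref{sec:pin}. The use of locality there is in the spirit of \cite{DS,Regts}, and the choice of a sparsely occupied shell is modeled on Ruelle's superstability estimates \cite{Ruelle70}.

In Section~\ref{sec:scales} we expand $e^{-\phi}$ over dyadic scales and keep the terms of small total level $M$, as in Smolyak's sparse grids \cite{Smolyak}. Terms are grouped by a Penrose partition scheme based on Kruskal's algorithm, as in \cite{PY}. A term of total level $M$ has size about $2^{-M}$. In Section~\ref{sec:compute} we evaluate it in time about $2^{(d-1/10)M}$, using the shifting technique of \cite{Baker,HM}. This saving leaves one pass over the values of $e^{-\phi}$ as the dominant cost. The randomized algorithm adds multilevel Monte Carlo \cite{Heinrich}, and the lower bounds adapt Bakhvalov's argument \cite{Bakhvalov}.

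\section{Reducing to boxes of logarithmic side}\label{sec:reduce}

Distances $|x|$ are taken in the supremum norm, with $L$ adjusted accordingly. Enlarging $R$, we assume that it is an integer and that $K_\ell\subset[-R+1,R-1]^d$. Put
\[
w=e^{-\phi},\qquad W=e^{-H},\qquad u_Y(x)=\prod_{y\in Y}w(x-y).
\]
Let $S$ be a finite union of cells; up to a null set this includes $\Lambda_n$. For a function $G$ of configurations and a bounded measurable $u:S\to\mathbb C$, define formal power series in $z$ by
\[
\langle G\rangle=\sum_{k\ge0}\frac{z^k}{k!}\int_{S^k}G(X)\,dX,\qquad Z(u)=\Big\langle W(X)\prod_{x\in X}u(x)\Big\rangle,\qquad Z=Z_S=\langle W\rangle .
\]
The cluster expansion is the identity of formal series
\begin{equation}\label{eq:cluster}
\log Z(u)=\sum_{k\ge1}\frac{z^k}{k!}\int_{S^k}U_k(X)\prod_{x\in X}u(x)\,dX,\qquad U_k(X)=\sum_{\Gamma}\prod_{ij\in\Gamma}(w(x_i-x_j)-1),
\end{equation}
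where $\Gamma$ ranges over connected graphs on $[k]$. It implies the following \emph{locality} property. Suppose that $u=u'$ outside a set $A$. Then modulo $z^{k+1}$, the series $\log Z(u)-\log Z(u')$ and $Z(u)/Z(u')$ are unchanged by deleting from $S$ points at distance more than $kR$ from $A$.

By \cite[Lemma 2.2.3]{Barvinok} (see also \cite[Lemma 3.2]{JMR}), there are a polynomial $\Phi$ and a point $\zeta_1$ with $|\zeta_1|<1$, $\Phi(0)=0$ and $\Phi(\zeta_1)=\lambda$, such that $\Phi$ maps the closed unit disk into the region of Assumption~\ref{as:zf}. For a formal series $f$ write $f(\Phi(\zeta))=\sum_kf_k\zeta^k$, and for $\rho\in(0,1)$ set
\[
\|f\|=\|f\|_{N,\rho}=\sum_{k\le N}|f_k|\rho^k,\qquad P(f)=\sum_{k\le N}f_k\zeta_1^k .
\]
Both depend only on $f$ modulo $z^{N+1}$. The seminorm is submultiplicative, and $\|z\|=O(1)$. Unless stated otherwise $\rho=|\zeta_1|$, so that $|P(f)|\le\|f\|$. Cauchy's estimate gives
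\begin{equation}\label{eq:cauchy}
|(\log Z_{S'})_k|\le C|S'|\qquad\text{for all $k$ and all bounded measurable }S'.
\end{equation}

Fix $C_0\ge1$ with $|\zeta_1|^{C_0}\le1/2$. Given an integer precision parameter $J$, put $N=\lceil C_0J\rceil$.

\begin{prop}\label{pr:reduce}
To estimate $\log Z_{\Lambda_n}(\lambda)$ with error $O(V2^{-J})$, it suffices to estimate $P(\log Z_S)$ with error $O(|S|2^{-J})$ for at most $d+1$ boxes $S=\Lambda_{n'}$ with $n'\le(d+1)RN$.
\end{prop}

\begin{proof}
By \eqref{eq:cauchy}, $\log Z_{\Lambda_n}(\lambda)=P(\log Z_{\Lambda_n})+O(V2^{-J})$. This settles the case $n\le(d+1)RN$.

Let $\omega_i$ be the diameter of the set of $i$th coordinates of $0,x_2,\dots,x_k$. For $k\le N$ and $n\ge RN$, translation invariance and finite range give
\[
\int_{\Lambda_n^k}U_k=\int U_k(0,x_2,\dots,x_k)\prod_{i=1}^d(2n-\omega_i)\,dx_2\cdots dx_k .
\]
So for $n\ge RN$, $P(\log Z_{\Lambda_n})$ is a polynomial in $n$ of degree at most $d$. Apply Lagrange interpolation at $n'=RN,2RN,\dots,(d+1)RN$. The coefficients are $O((n/N)^d)$ and the errors at the nodes are $O(N^d2^{-J})$.
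\end{proof}

We will take $J=\lceil\log_2(V/\eps)\rceil+C_1$ with $C_1$ a large constant. Thus we may assume that $J$ and $N$ are large, and $o(\cdot)$ refers to $N\to\infty$.

\section{Bounding partition functions with pinned particles}\label{sec:pin}

In Sections~\ref{sec:pin}--\ref{sec:main} the potential is superstable. We will need to dominate small additive perturbations of $w$, including where $w$ vanishes.

\begin{lemma}\label{lem:robust}
There is a constant $\kappa\in(0,1)$ such that, with $\hat w(x)=w(x)+\kappa\one\{|x|\le R\}$, the potential $-\log\hat w$ is superstable.
\end{lemma}

\begin{proof}
Let $\hat W$ be the product of $\hat w$ over all pairs, and put $G(X)=-\log\hat W(X)-a(\Theta(X)-|X|)$. This is a sum over pairs of points, since $\Theta(X)-|X|$ is twice the number of pairs sharing a cell.

Fix $r\ge2$. For $|X|\le r$ we have $\hat W(X)\le W(X)+O_r(\kappa)$, since $w\le e^{2B}$. If $\kappa$ is small in terms of $r$, this is at most $2e^{-a\Theta(X)+B|X|}$, and so $G(X)\ge-(B+1)|X|$. Averaging over the $r$-point subsets of larger configurations gives
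\[
G(X)\ge-(B+1)\big(|X|+|X|^2/(r-1)\big)\qquad\text{for all }X .
\]

Now partition the cells into cubes of side $b$, with a uniformly random shift. Apply the last inequality to the part $X'$ of $X$ in each cube, using $|X'|^2\le b^d\Theta(X')$. There are $O(\Theta(X))$ pairs at distance at most $R$. Each is separated with probability $O(1/b)$, and then contributes at least $-2B-1$ to $G$. Hence
\[
G(X)\ge-(B+1)|X|-O(b^d/r+1/b)\,\Theta(X).
\]
Choose $b$, and then $r$, so that the last coefficient is at most $a/2$.
\end{proof}

After changing $a$ and $B$, we therefore have
\begin{equation}\label{eq:hat}
W(X)\le\hat W(X)\le e^{-a\Theta(X)+B|X|}.
\end{equation}
The goal of this section is the following bound. In this section $N$ and $\rho\in(0,1)$ are arbitrary, and constants may depend on $\rho$.

\begin{prop}\label{pr:pin}
For all $N$, all finite unions of cells $S$, and all $Y\in S^m$,
\[
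\hat W(Y)\,\|Z(u_Y)/Z\|\le\exp\big(O(m\log^{12d}(m+1))\big).
\]
\end{prop}

We begin with fields that only lower the activity.

\begin{lemma}\label{lem:lower}
If $u:S\to[0,1]$ equals $1$ outside a union of cells $A$, then $\|\log Z(u)-\log Z\|=O(|A|)$.
\end{lemma}

\begin{proof}
Any measurable $v:S\to[0,1]$ is a weak-$*$ limit of indicators of subsets of $\{v\ne0\}$, and the coefficients in \eqref{eq:cluster} converge along such a sequence. So \eqref{eq:cauchy} gives $|(\log Z(v))_k|\le C|\{v\ne0\}|$.

Suppose that $v,v':S\to[0,1]$ differ only in one cell, and let $f=\log Z(v)-\log Z(v')$. By locality, when computing $f_k$ we may set both functions to zero outside a set of volume $O(k^d)$. Thus $|f_k|=O(k^d)$ and $\|f\|=O(1)$. Now change $u$ to $1$ one cell at a time.
\end{proof}

Taking $u=0$ gives $\|\log Z\|=O(|S|)$. Since $\log Z$ has no constant term, $\|1/Z\|\le\sum_{i\le N}\|\log Z\|^i/i!$. This yields the crude bound
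\begin{equation}\label{eq:crude}
\|\langle G\rangle/Z\|\le e^{O(N\log N)}\sup_{|X|\le N}|G(X)|\qquad\text{if $N\ge2$ and }|S|\le N^{d+2}.
\end{equation}
For fields that raise the activity, we interpolate between Lemma~\ref{lem:lower} and \eqref{eq:crude}.

\begin{lemma}\label{lem:raise}
Let $N,T\ge2$ and $|S|\le N^{d+2}$. Suppose that $u=1$ outside a union of cells $A$, and that $0\le u\le e^{b_Q}$ on each cell $Q\subset A$, where $b_Q\ge0$ and $\sum b_Q^2\le N/T^2$. Then
\[
\log\|Z(u)/Z\|=O\big(|A|+T^{-1/2}N\log N\big).
\]
\end{lemma}

\begin{proof}
Let $b$ equal $b_Q$ on each $Q\subset A$ and $0$ elsewhere. For complex $t$ put $u_t=ue^{(t-1)b}$ and $h(t)=\log\|Z(u_t)/Z\|$. As the logarithm of a sum of moduli of entire functions, $h$ is subharmonic.

For real $t\le0$, Lemma~\ref{lem:lower} gives $h(t)=O(|A|)$. For $|t|\le T$ and $|X|\le N$,
\[
W(X)\prod_{x\in X}|u_t(x)|\le\exp\Big(BN+\sum_{Q\subset A}(Tb_Qn_Q-an_Q^2)\Big)\le e^{BN+N/(4a)},
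\]
so $h(t)=O(N\log N)$ by \eqref{eq:crude}.

The map $t\mapsto\sqrt{t/T}$ sends the slit disk $\{|t|<T\}\setminus(-T,0]$ to a half disk. It shows that the circle has harmonic measure $\frac4\pi\arctan(T^{-1/2})$ at $t=1$. Bounding $h(1)$ by the harmonic average of its boundary values gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pin}]
Assume that $m\ge1$. We first show that if $N$ exceeds a constant $N_0$, $m\le N$ and $|S|\le N^{d+2}$, then
\begin{equation}\label{eq:pin}
\hat W(Y)\,\|Z(u_Y)/Z\|\le\exp\big(O(m\log^{12d}N+N/\log N)\big).
\end{equation}
Let $s=\lceil\log^{12}N\rceil$. Let $A_i$ be the union of the cells of $S$ whose index is within $iR$ of the index of a cell meeting $Y$. Then $|A_{s+1}|=O(ms^d)$, and points outside $A_i$ do not interact with points of $A_{i-1}$. For a configuration $X$, let $i(X)$ be the least $i\in[s]$ with
\[
\Theta\big(X\cap(A_i\setminus A_{i-1})\big)\le s^{-1}N\log^2N .
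\]

If there is no such $i$, then $\Theta(X)>N\log^2N$. By \eqref{eq:hat} applied to $X\cup Y$, and \eqref{eq:crude}, these configurations contribute at most $1$ to the left side of \eqref{eq:pin}.

The event $i(X)=i$ depends only on $X'=X\cap A_i$. So its contribution to $\hat W(Y)Z(u_Y)$ is
\[
\sum_{k\ge0}\frac{z^k}{k!}\int_{A_i^k}\one\{i(X')=i\}\,\hat W(Y)W(X')\prod_{x\in X'}u_Y(x)\cdot Z(u_{X'}\one_{S\setminus A_i})\,dX' .
\]
The field $u_{X'}\one_{S\setminus A_i}$ equals $1$ outside $A_{i+1}$. On a cell $Q$ it is at most $e^{b_Q}$, where $b_Q$ is $2B$ times the number of points of $X'\setminus A_{i-1}$ within distance $R$ of $Q$. By Cauchy--Schwarz, $\sum b_Q^2=O(N/\log^{10}N)$. So Lemma~\ref{lem:raise} applies with $T$ of order $\log^5N$, and the last factor divided by $Z$ has seminorm at most $\exp(O(ms^d+N/\log N))$. The other factors have product at most $e^{B(k+m)}$. The sum and integral therefore cost a further factor $e^{O(ms^d)}$. Summing over $i$ proves \eqref{eq:pin}.

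Now let $S$ be arbitrary and put $f=\hat W(Y)Z(u_Y)/Z$. Given $k$, let $N'=\max(k,m,N_0)$. By locality, $f_k$ is unchanged if we keep only the cells within distance $(N'+1)R$ of $Y$, and there are at most $(N')^{d+2}$ of these. Applying \eqref{eq:pin} to $\|\cdot\|_{N',\sqrt\rho}$ gives
\[
|f_k|\rho^k\le\rho^{k/2}\exp\big(O(m\log^{12d}N'+N'/\log N')\big).
\]
For each fixed $\eta>0$, the expression inside the $O(\cdot)$ is at most $\eta k+O_\eta(m\log^{12d}(m+1))$. Take $\eta$ small and sum over $k$.
\end{proof}

\section{Expanding the partition function over scales}\label{sec:scales}

From now on $J$, $N$ and $S$ are as in Proposition~\ref{pr:reduce}. Set
\[
j_0=\lceil N^{1/(10d)}\rceil,\qquad\Xi=\exp(\log^{12d+1}N),\qquad M_*=\lceil(1+\tfrac1{20d})J\rceil .
\]
Then $\Xi=2^{o(j_0)}$, and the bound of Proposition~\ref{pr:pin} is at most $\Xi^m$ for $m\le2N$.

\subsection{Discretizing the potential}

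A \emph{level-$j$ cube} is a cell scaled by $2^{-j}$. For points $x,y$ put $t_j=2^{-j}(\lfloor2^jx\rfloor-\lfloor2^jy\rfloor)$. Let $\gamma_\nu$ be the norm with unit ball $K_\nu$, so that $\gamma_\nu(t)\le R|t|$. Call $(x,y)$ \emph{$j$-regular} if $\gamma_\nu(t_j)\notin(1-R2^{-j},1+R2^{-j}]$ for every $\nu$. Define $w_j$ for $j\ge j_0$, and $p_j,q_j$ for $j>j_0$, by
\[
w_j(x,y)=w(t_j)\one\{j\text{-regular}\},\qquad p_j=w_j\one\{\text{not }(j-1)\text{-regular}\},\qquad q_j=w_j-w_{j-1}-p_j .
\]
Each can be evaluated in constant time. Each depends only on the level-$j$ cubes of $x$ and $y$, and is invariant under translating both points by a vector in $2^{1-j}\Z^d$. Let
\[
\Sigma_j=\bigcup_\nu\,(1+6R2^{-j})K_\nu\setminus(1-6R2^{-j})K_\nu .
\]
The next lemma says that $p_j$ has small support and $q_j$ has small values.

\begin{lemma}\label{lem:disc}
\begin{enumerate}
\item[(i)] We have $0\le p_j\le w_j\le\min(\hat w,w+L2^{-j})$ and $|q_j|\le L2^{-j}$. If $|x-y|>R-\frac12$, then $w_j=1$ and $p_j=q_j=0$.
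\item[(ii)] If $p_j(x,y)\ne0$, then $x-y\in\Sigma_j$, and $t_i\in\Sigma_i$ for $j_0\le i\le j$.
\item[(iii)] Both $|\Sigma_j|$ and $\sup_x\int|w_j(x,y)-w(x-y)|\,dy$ are $O(2^{-j})$. The set $\Sigma_j\cap2^{-j}\Z^d$ has $O(2^{(d-1)j})$ points and can be listed in time $O(j2^{(d-1)j}+2^{dj_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $|t_j-(x-y)|$ and $|t_j-t_{j-1}|$ are at most $2^{-j}$. So for a $j$-regular pair, $t_j$ and $x-y$ lie in the same sets $K_\nu$. Also, a $(j-1)$-regular pair is $j$-regular. This gives (i), since $j_0$ is large.

If the pair is not $(j-1)$-regular, then $|\gamma_\nu(x-y)-1|\le4R2^{-j}$ for some $\nu$. This gives (ii), and also shows that $|w_j-w|\le L2^{-j}$ when $x-y\notin\Sigma_j$.

The volume bound in (iii) follows from $|cK_\nu|=c^d|K_\nu|$, and it implies the integral bound. The lattice points are counted by applying the same volume bound to a slightly thicker layer. Finally, each point of $\Sigma_j\cap2^{-j}\Z^d$ rounds down to a point of $\Sigma_{j-1}\cap2^{1-j}\Z^d$. So the lists can be built by successive refinement from level $j_0$.
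\end{proof}

\subsection{Diagrams}

Order the couples $(e,j)$, with $e$ a pair in $[m]$ and $j_0<j\le J$, by decreasing $j$. Break ties by the lexicographic order on pairs.

\begin{defn}
A \emph{diagram} $D$ on $[m]$, where $0\le m\le N$, consists of the following.
\begin{enumerate}
\item A forest $F$ whose edges have levels $j_e\in(j_0,J]$. For a pair $e\notin F$, let $j(e)$ be the largest $j$ such that the ends of $e$ are joined by a path in $F$ whose edges, with their levels, all precede $(e,j)$. Put $j(e)=j_0$ if there is no such $j$.
\item A set $E$ of pairs outside $F$, with levels $j_e\in(j(e),J]$, such that $F\cup E$ covers $[m]$.
\end{enumerate}
The \emph{edges} of $D$ are the members of $F\cup E$. The \emph{weight} of a set of edges is the sum of their levels, and $|D|$ is the weight of $F\cup E$. Each remaining pair is given the level $j_e=j(e)$.

For $e=uv$, let $g_e$ be $p_{j_e}(y_u,y_v)$ if $e\in F$, $q_{j_e}(y_u,y_v)$ if $e\in E$, and $w_{j_e}(y_u,y_v)$ otherwise. Put $G_D(Y)=\prod_eg_e$.
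\end{defn}

A diagram of weight $\mu$ has at most $\mu/j_0$ edges and $m\le2\mu/j_0$. So there are $N^{O(\mu/j_0)}$ such diagrams. By Lemma~\ref{lem:disc},
\begin{equation}\label{eq:GD}
|G_D(Y)|\le\hat W(Y)\prod_{uv\in F}\one\{y_u-y_v\in\Sigma_{j_{uv}}\}\prod_{e\in E}\frac L\kappa2^{-j_e}.
\end{equation}

Define
\[
\cZ_j(Y)=\Big\langle\prod_{\{x,x'\}\subset X}w_j(x,x')\prod_{x\in X,\,y\in Y}w_j(x,y)\Big\rangle .
\]
Let $\chi(X)$ be the indicator that every cell contains at most $\sqrt N\log N$ points of $X$. Let $\tilde\cZ(Y)$ be $\cZ_{j_0}(Y)$ with the factor $\chi(X)\chi(Y)$ inserted in the integrand. The term associated with $D$ is
\[
T_D=\frac{z^m}{m!}\int_{S^m}G_D(Y)\tilde\cZ(Y)\,dY .
\]

\begin{prop}\label{pr:expand}
The series $\tilde Z=\sum_{|D|\le M_*}T_D$ satisfies $\|\tilde Z/Z-1\|=O(|S|2^{-J})$.
\end{prop}

We first transfer Proposition~\ref{pr:pin} to the discretized systems.

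\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(i)] $\|\cZ_J(\emptyset)/Z-1\|=O(|S|2^{-J})$.
\item[(ii)] For $Y\in S^m$ with $m\le N$, we have $\hat W(Y)\|(\cZ_{j_0}(Y)-\tilde\cZ(Y))/Z\|\le e^{-\Omega(N\log^2N)}$.
\item[(iii)] For such $Y$, both $\hat W(Y)\|\cZ_{j_0}(Y)/Z\|$ and $\hat W(Y)\|\tilde\cZ(Y)/Z\|$ are $O(\Xi^m)$. They are $O(1)$ if $m=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from \eqref{eq:hat} and \eqref{eq:crude}.

For the other parts, write $w_j=w+g$ in $\cZ_j(Y)$ and expand. Collect terms according to the set $Y'$ of integration points that appear in a factor $g$. This gives $\cZ_j(Y)=\sum_{r\ge0}I_r$ with
\[
I_r=\frac{z^r}{r!}\int_{S^r}\Big(\sum_{\Gamma}\prod_{e\in\Gamma}g\prod_{e\notin\Gamma}w\Big)Z(u_{Y\cup Y'})\,dY' .
\]
Here $e$ ranges over the pairs in $Y\cup Y'$ that meet $Y'$, and $\Gamma$ over the sets of such pairs that cover $Y'$. Only $r\le N$ matters.

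Scan $\Gamma$ in a fixed order, and keep a pair if it covers a new point of $Y'$. The kept set $\Gamma_0$ has between $r/2$ and $r$ pairs, so it has $N^{O(r)}$ possible values. The sets $\Gamma$ leading to $\Gamma_0$ are obtained by freely adding pairs whose points in $Y'$ are covered by earlier members of $\Gamma_0$. Summing over them puts a factor $w_j$ or $w$ on each pair outside $\Gamma_0$. Hence $\hat W(Y)$ times the bracket has modulus at most
\[
\hat W(Y\cup Y')\sum_{\Gamma_0}\prod_{e\in\Gamma_0}|g|/\kappa .
\]
Apply Proposition~\ref{pr:pin} to $Y\cup Y'$. Then integrate out one newly covered point for each pair of $\Gamma_0$, in reverse order, using Lemma~\ref{lem:disc}(iii). Each remaining point costs a factor $|S|$. We obtain
\[
\hat W(Y)\|I_r/Z\|\le\Xi^{m+2r}2^{-jr/2}.
\]

Taking $j=j_0$ and using (ii) gives the first claim of (iii). If $m=2$, the terms with $r\ge1$ sum to $o(1)$, and the term $r=0$ is $O(1)$ by Proposition~\ref{pr:pin}.

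For (i), take $j=J$ and $m=0$. Then $I_0=Z$ and $I_1=0$, and the terms with $r\ge3$ contribute $O(2^{-J})$. Finally, $I_2=\frac{z^2}2\iint g(x,y)Z(u_{\{x,y\}})\,dx\,dy$, and $\hat w\ge\kappa$ wherever $g\ne0$. So Proposition~\ref{pr:pin} gives $\|I_2/Z\|=O(|S|2^{-J})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:expand}]
In $\cZ_J(\emptyset)$ write $w_J=w_{j_0}+\sum_{j_0<j\le J}(p_j+q_j)$ and expand, so that each pair chooses one summand. Collect terms according to the set $Y$ of points that belong to a pair choosing something other than $w_{j_0}$.

Scan the pairs that choose some $p_j$ in the order fixed above, and keep those that do not close a cycle with the pairs already kept. A given forest $F$ with levels results exactly when its edges make the prescribed choices and each other pair $e$ chooses $w_{j_0}$, some $q_j$, or some $p_j$ with $j\le j(e)$. These options sum to $w_{j(e)}+\sum_{j>j(e)}q_j$. If $j(e)>j_0$, then both ends of $e$ are already covered by $F$. Therefore, modulo $z^{N+1}$,
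\[
\cZ_J(\emptyset)=\sum_D\frac{z^m}{m!}\int_{S^m}G_D(Y)\cZ_{j_0}(Y)\,dY .
\]

Divide by $Z$. By \eqref{eq:GD}, Lemma~\ref{lem:transfer}(iii) and integration along $F$, the diagrams of weight $\mu>0$ have total seminorm at most $\Xi^{O(\mu/j_0)}2^{-\mu}=2^{-(1-o(1))\mu}$. So those with $\mu>M_*$ contribute $O(2^{-J})$. In the $e^{o(N)}$ remaining terms, Lemma~\ref{lem:transfer}(ii) lets us replace $\cZ_{j_0}$ by $\tilde\cZ$ with total error $e^{-\Omega(N\log^2N)}$. Lemma~\ref{lem:transfer}(i) completes the proof.
\end{proof}

\section{Computing the terms of the expansion}\label{sec:compute}

Fix an integer $M$ with $J/(d+2)\le M\le2J$, and put $J'=\lfloor M/2\rfloor$. For $j>J'$, let $\bar q_j(x,y)$ be the average of $q_j$ over the level-$J'$ cubes of $x$ and $y$. It is a function of $t_{J'}$ that vanishes for $|t_{J'}|>R-\frac14$, so it is a table with $O(2^{dJ'})$ entries.

This table can be computed in time $O(2^{dj})$. Indeed, the average of $q_j$ at level $j-1$ is already a function of $t_{j-1}$, and each entry at one level is the mean of $4^d$ values at the next finer level.

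\begin{prop}\label{pr:compute}
Given the tables $\bar q_j$ for $J'<j\le\min(M,J)$, all the terms $T_D$ with $|D|\le M$ can be computed exactly, modulo $z^{N+1}$, in time $2^{(d-1/10)M+o(N)}$.
\end{prop}

The main step is to integrate over the fine positions of the vertices of a diagram.

\begin{lemma}\label{lem:core}
Let $|D|\le M$ and $U\subset[m]$, and suppose that every edge with exactly one end in $U$ has level at most $J'$. Fix a point $y_v$ for each $v\notin U$ and a level-$j_0$ cube for each $v\in U$. Given the tables, the integral of $\prod_{e\cap U\ne\emptyset}g_e$ over these cubes can be computed in time $2^{(d-1/10)M+o(N)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:compute}]
There are $e^{o(N)}$ diagrams, so fix one. The term $T_D$ is an integral over $Y$ and over a background configuration $X$, and we need only $|X|\le N$. Give each background point the level $j_0$, and give $y_v$ the largest level of an edge at $v$. The integrand depends on each point only through its cube at its own level. The levels sum to at most $Nj_0+2M$.

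We record background points by their numbers $k_I$ in the level-$j_0$ cubes $I$. Under $dX/k!$, such a vector has mass $\prod_I2^{-dj_0k_I}/k_I!$.

Let $s=j_0^2$, and color each cell by its index modulo $s$. There are $s^d=O(N^{1/5})$ colors. Enumerate the cells of $y_1,\dots,y_m$ and the number of background points of each color. There are at most $|S|^m(N+1)^{s^d}=e^{o(N)}$ cases, and we treat them separately.

For $i\in\Z/s\Z$, the $i$th \emph{wall} is the union of the cells whose index has a coordinate in $\{i,\dots,i+R-1\}$ modulo $s$. Each cell lies in at most $dR$ walls. So in some wall the levels of the points sum to $O(N/j_0)$. The enumerated data determine these sums, so we can choose such a wall. Enumerate the cubes of the points in it, each at its own level. There are $e^{o(N)}$ possibilities.

The rest of $S$ splits into blocks of at most $s^d$ cells, and points in different blocks are more than $R$ apart. If an edge of $D$ joins two blocks, the integrand vanishes. Otherwise it is a product of a constant and one factor for each block.

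If $\chi(X)\chi(Y)\ne0$, then a block contains $O(N^{7/10}\log N)$ points. Since $j_0=O(N^{1/10})$, their level-$j_0$ cubes can be enumerated in time $e^{o(N)}$. For each choice, every factor of the block that involves a background point is constant. What remains is an integral as in Lemma~\ref{lem:core}, where $U$ is the set of vertices in the block and the other vertices are placed anywhere in their enumerated cubes or cells. The hypothesis of the lemma holds because an edge leaving $U$ ends in the wall, and so has level $o(N)$.

For each block, add up the results as a polynomial with one variable per color, whose exponents count background points. Multiply these polynomials, truncating at total degree $N$, and read off the coefficient prescribed by the enumerated data. This takes a further $e^{o(N)}$ operations.
\end{proof}

If all of $Y$ is fixed, the same procedure needs no call to Lemma~\ref{lem:core}. It then computes $\tilde\cZ(Y)$ modulo $z^{N+1}$ in time $e^{o(N)}$.

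\subsection{Integrating over the fine scales}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $E'$ be a forest of maximum weight contained in $E$. Recall that $m=O(N/j_0)$.

\medskip\noindent\emph{Case 1: $E'$ has weight at most $4M/5$.}
We integrate one scale at a time, starting with the finest. Identify all vertices outside $U$ to a single vertex $*$. For $j_0<j\le J+1$, let $\Gamma_j$ be the multigraph on $U\cup\{*\}$ formed by the edges of $D$ that meet $U$ and have level at least $j$.

Every pair that meets $U$ and has level at least $j$ has both ends in one component of $\Gamma_j$. Indeed, if it is not an edge, then its ends are joined by a path in $F$ with levels at least $j$.

For a component $\cC$ of $\Gamma_j$, take the product of $g_e$ over the pairs in $\cC$ that meet $U$ and have level at least $j$. Let $\Psi_{j,\cC}$ be the average of this product when each $y_v$, $v\in\cC\cap U$, ranges over a given level-$j$ cube of $\R^d$. We regard $\Psi_{j,\cC}$ as a function of these cubes. Then $\Psi_{J+1,\cC}=1$, and
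\[
\Psi_{j,\cC}=\prod_{\substack{e\text{ in }\cC,\ e\cap U\ne\emptyset\\ j_e=j}}g_e\ \prod_{\cC'\subset\cC}\overline\Psi_{j+1,\cC'} .
\]
Here $\cC'$ ranges over components of $\Gamma_{j+1}$, and the bar denotes the mean over the $2^{d|\cC'\cap U|}$ choices of subcubes. The required integral is $2^{-dj_0|U|}$ times the product of the factors of level $j_0$ and the values $\overline\Psi_{j_0+1,\cC}$.

It remains to count the values that must be stored. Fix a spanning tree $\tau$ of $\cC$. If $*\in\cC$, then the differences $t_j$ along the edges of $\tau$ determine all the cubes. If $*\notin\cC$, then $\Psi_{j,\cC}$ is invariant under translations in $2^{1-j}\Z^d$. It is then determined by these differences together with one of $2^d$ residue classes for a root.

By Lemma~\ref{lem:disc}, $\Psi_{j,\cC}$ vanishes unless each difference lies in an explicit list. This list has size $O(2^{(d-1)j})$ for an edge of $F$ and $O(2^{dj})$ for an edge of $E$. We have $j|\tau|\le M$. Since $\tau\cap E$ is a forest in $E$, we also have $j|\tau\cap E|\le4M/5$. So the number of stored values is at most
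\[
2^{O(m)}\,2^{(d-1)j|\tau|+j|\tau\cap E|}\le2^{(d-1/5)M+o(N)}.
\]
Each is found from the recursion in time $2^{O(m)}N^{O(1)}=e^{o(N)}$.

\medskip\noindent\emph{Case 2: $E'$ has weight more than $4M/5$.}
The edges outside $E'$ have total weight less than $M/5$. Subdivide the cube of each $v\in U$ down to the largest level of such an edge at $v$, if there is one. This splits the domain into at most $2^{2dM/5}$ products of cubes. On each of them, every factor $g_e$ with $e\notin E'$ is constant. This includes the pairs that are not edges, since such a pair has level $j_0$ or meets an edge of $F$ of at least its level at both ends.

We are left with the factors indexed by the forest $E'$. At most one of them has level $j>J'$, and it has both ends in $U$. The other factors and the domain depend only on level-$J'$ cubes, so we may replace this $q_j$ by $\bar q_j$. All levels are now at most $J'$.

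Edges leaving $U$ give functions of one variable. Integrate out the vertices of $U$ leaf by leaf, storing at each vertex a function on at most $2^{dJ'}$ cubes. Removing a leaf amounts to averaging its function to the level of its edge and applying the kernel of that edge. After splitting the cubes by the parities of their indices, this is a bounded number of convolutions on grids with $O(2^{dJ'})$ points. The fast Fourier transform performs them in time $2^{dJ'}N^{O(1)}$. The total time is $2^{2dM/5+dM/2}N^{O(1)}$, and $9d/10\le d-1/10$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Recall that $2^J$ is of order $V/\eps$. By Proposition~\ref{pr:reduce}, it suffices to estimate $P(\log Z)$ with error $O(|S|2^{-J})$. We do this by computing $P(\log Z')$ for an approximation $Z'$ to $Z$, which takes time $N^{O(1)}$ once $Z'$ is known modulo $z^{N+1}$. If $Z'=(1+f)Z$, where $f$ has no constant term and $\|f\|\le1/2$, then
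\begin{equation}\label{eq:log}
|P(\log Z')-P(\log Z)|\le|P(f)|+\|f\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Apply Proposition~\ref{pr:compute} with $M=M_*$. The tables take time $\sum_{j\le J}O(2^{dj})=O(2^{dJ})$. Since
\begin{equation}\label{eq:exponent}
(d-\tfrac1{10})(1+\tfrac1{20d})<d-\tfrac1{20},
\end{equation}
the rest of the computation of $\tilde Z$ takes time $o(2^{dJ})$. Proposition~\ref{pr:expand} and \eqref{eq:log} give the required accuracy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Put $J_1=\lceil2J/(d+2)\rceil$ and $M=\lceil(1+\frac1{20d})J_1\rceil$, so that $M\le J$. The time allowed is $O(2^{dJ_1})$. We estimate $\tilde Z$ in two parts.

\medskip\noindent\emph{Diagrams with $M<|D|\le M_*$.}
We first construct a probability density $\pi_j$ that is $\Omega(2^j)$ on $\Sigma_j$. Choose $\nu\in[\ell]$ and a point $\omega$ on the boundary of $[-1,1]^d$ uniformly at random. Find $1/\gamma_\nu(\omega)$ to within $2^{-j}$ by bisection. Output $r\omega$, where $r$ is uniform within distance $7R^22^{-j}$ of this estimate. Sampling from $\pi_j$ and evaluating it both take time $O(j)$.

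Given $D$, place one vertex of each component of $([m],F)$ uniformly in $S$. Sample the difference along each $e\in F$ independently from $\pi_{j_e}$. If $\pi(Y)$ is the resulting density, then
\[
\frac{z^m}{m!}\,\one\{Y\in S^m\}\,\frac{G_D(Y)\tilde\cZ(Y)}{\pi(Y)}
\]
is an unbiased estimator of $T_D$, computable in time $e^{o(N)}$. By \eqref{eq:GD} and Lemma~\ref{lem:transfer}(iii), its quotient by $Z$ always has seminorm at most $2^{-M+o(N)}$.

Average $2^{dJ_1-(M-J_1)}$ independent copies for each $D$. This takes time $o(2^{dJ_1})$, since $M-J_1=\Omega(N)$. Bounding the variance of each coefficient shows that the total error, divided by $Z$, has expected seminorm at most
\[
2^{-M-dJ_1/2+(M-J_1)/2+o(N)}\le2^{-J-(M-J_1)/2+o(N)}\le2^{-J}.
\]

\medskip\noindent\emph{Diagrams with $|D|\le M$.}
We use the algorithm of Proposition~\ref{pr:compute}, which takes time $o(2^{dJ_1})$ by \eqref{eq:exponent}. We compute the tables $\bar q_j$ with $j\le J_1$ exactly. For $J_1<j\le M$, we replace each entry $\bar q_j(t)$ by the mean $\hat q_j(t)$ of
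\[
n_j=2^{d(J_1-J')-(j-J_1)}
\]
values of $q_j$ at independent uniform points of the corresponding cubes. All the tables together take time $O(2^{dJ_1})$. The errors $\hat q_j(t)-\bar q_j(t)$ are independent, with mean zero and variance $O(4^{-j}/n_j)$.

A diagram with an edge in $E$ of level $j>J_1$ has only one such edge. It falls under Case~2 of Lemma~\ref{lem:core}, since $J_1\ge4M/5$. The algorithm therefore returns $T_D$ with $\hat q_j$ in place of $q_j$, and the total error is
\[
\mathcal E=\sum_{j,t}(\hat q_j(t)-\bar q_j(t))\,T_{j,t}.
\]
Here $T_{j,t}$ is the sum of $T_D$ over the diagrams with $|D|\le M$ that have an edge of level $j$ in $E$, with $q_j$ replaced by $\one\{t_{J'}=t\}$.

We claim that $\|T_{j,t}/Z\|=O(|S|2^{-dJ'})$. The indicator is at most $\hat w/\kappa$, and it confines one difference to a set of volume $O(2^{-dJ'})$. So the diagram with a single edge satisfies the claim, by the case $m=2$ of Lemma~\ref{lem:transfer}(iii).

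Now consider the diagrams whose other edges have weight $\mu>j_0$. Integrate along $F$ together with the distinguished edge. If that edge closes a cycle, omit the lightest $F$-edge of the cycle. The cycle has at least two $F$-edges, so this loses weight at most $\mu/2$. These diagrams thus contribute at most $2^{-dJ'}\Xi^{O(\mu/j_0)}2^{-\mu/2}$, and summing over $\mu$ proves the claim.

Each table has $O(2^{dJ'})$ entries, so
\[
\mathbb E|P(\mathcal E/Z)|^2=O\Big(|S|^22^{-dJ'}\sum_{J_1<j\le M}\frac{4^{-j}}{n_j}\Big)=O\big(|S|^22^{-(d+2)J_1}\big)=O(|S|^24^{-J}).
\]
The same calculation for each coefficient gives $\mathbb E\|\mathcal E/Z\|=O(N|S|2^{-J})$.

\medskip
Write the final estimate as $(1+f)Z$. By Proposition~\ref{pr:expand} and Markov's inequality, with probability at least $1-\frac1{4(d+1)}$ we have both $|P(f)|=O(|S|2^{-J})$ and $\|f\|=O(N|S|2^{-J})$. Now \eqref{eq:log} and a union bound over the boxes $S$ finish the proof.
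\end{proof}

\section{Proofs of Theorems~\ref{th:lower} and~\ref{th:stable}}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Here $R$ is as in the definition of $\cF$. Divide $Q_0$ into $I=h^{-d}$ cubes of side $h$. Let $b_i(x)$ be $\theta$ times the distance from $x$ to the complement of the $i$th cube. For $\xi\in[0,1]^I$, take the potential in $\cF$ with $g(x)=\sum_i\xi_i(b_i(x)+b_i(-x))$, and let $f(\xi)=\log Z_{\Lambda_n}(\lambda)$. With all series evaluated at $z=\lambda$,
\[
-\frac{\partial f}{\partial\xi_i}=\lambda^2\iint_{\Lambda_n^2}b_i(x-y)\,\frac{Z(u_{\{x,y\}})}{Z}\,dx\,dy .
\]
Let $A$ be the set of points within distance $R+1$ of $x$ or $y$. Since the potential is repulsive,
\[
Z\ge Z(u_{\{x,y\}})\ge Z_{\Lambda_n\setminus A}\ge e^{-\lambda|A|}Z .
\]
As $n\ge R+1$, there are therefore constants $c_1,c_2>0$ with
\[
c_1Vh^{d+1}\le-\partial f/\partial\xi_i\le c_2Vh^{d+1}.
\]
An evaluation of $e^{-\phi}$ reveals at most one coordinate of $\xi$, and a membership test reveals none.

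Suppose that a deterministic algorithm makes at most $I/2$ evaluations when $\xi=0$. Setting the unseen coordinates to $1$ leaves its output unchanged and lowers $f$ by at least $c_1Vh/2$. With $1/h=\lfloor c_1V/(5\eps)\rfloor$ this exceeds $2\eps$, a contradiction.

For a randomized algorithm, take $1/h=\lfloor(V/\eps)^{2/(d+2)}\rfloor$, so that $\sigma=Vh^{1+d/2}\ge\eps$. Consider the two laws under which the $\xi_i$ are independent Bernoulli variables of mean $\frac12\pm\alpha/\sqrt I$, where $\alpha$ is a large constant. By a monotone coupling, the two means of $f$ differ by at least $2\alpha c_1\sigma$. By the Efron--Stein inequality, both variances are at most $c_2^2\sigma^2$.

Chebyshev's inequality now shows that the algorithm identifies the law with probability at least $0.7$. The transcripts of $q$ adaptive evaluations under the two laws have relative entropy $O(q\alpha^2/I)$. So Pinsker's inequality forces $q=\Omega(I)$.
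\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Superstability was not used in Section~\ref{sec:reduce}, in Lemma~\ref{lem:lower}, or in the parts of Lemma~\ref{lem:disc} that do not mention $\hat w$.

Let $\tilde w=\max(w_J-L2^{-J},0)$ if $|t_J|\le R-\frac12$, and $\tilde w=1$ otherwise. This function can be tabulated with $O(2^{dJ})$ evaluations and tests. Its partition function on $S$ can then be computed modulo $z^{N+1}$ by summing over tuples of level-$J$ cubes, in time $\exp(O(J^2))$.

Put $g=\tilde w-w\le0$, so that $\int|g(x,y)|\,dy=O(2^{-J})$. For $\tau\in[0,1]$, a superscript $\tau$ refers to the pair weight $w^\tau=w+\tau g$. This is stable with constant $B$, since $0\le w^\tau\le w$. Let $\eta=|S|2^{-J}$. By Proposition~\ref{pr:reduce}, it suffices to show that $\|\log Z^1-\log Z^0\|=O(\eta)$.

Let $r_0=\exp(-2B-(2R)^de^{2B})$ and $|f|_*=\sum_k|[z^k]f|\,r_0^k$. This norm is submultiplicative, and $\|f\|\le e^{O(N)}|f|_*$. The correlation functions $\varrho(X)=z^{|X|}W^\tau(X)Z^\tau(u^\tau_X)/Z^\tau$ satisfy $\varrho(\emptyset)=1$ and the Kirkwood--Salsburg equations \cite[Section 4.2]{Ruelle}
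\[
\varrho(X)=z\,u^\tau_{X\setminus x}(x)\sum_{r\ge0}\frac1{r!}\int_{S^r}\prod_{y\in Y}(w^\tau(x,y)-1)\,\varrho((X\setminus x)\cup Y)\,dY\qquad(x\in X).
\]
By stability, we can choose $x$ with $u^\tau_{X\setminus x}(x)\le e^{2B}$. Induction on the degree of truncation then gives $|\varrho(X)|_*\le1$. Expanding $Z^\tau(u)$ in powers of $u-1$, we get
\begin{equation}\label{eq:KS}
|Z^\tau(u)/Z^\tau|_*\le\exp\Big(\int_S|u-1|\Big).
\end{equation}

For $i\ge1$, the ratio $\partial_\tau^iZ^\tau/Z^\tau$ is a sum of terms
\[
\frac{i!\,z^m}{m!}\int_{S^m}\prod_{e\in\Gamma}g\prod_{e\notin\Gamma}w^\tau\cdot\frac{Z^\tau(u^\tau_Y)}{Z^\tau}\,dY,
\]
one for each $m\le2i$ and each graph $\Gamma$ on $[m]$ with $i$ edges and no isolated vertex. A spanning forest of $\Gamma$ has at least $\sqrt i$ edges, and at least one in each component. Integrating along it and using \eqref{eq:KS} bounds each term by $O_i(\eta^{\sqrt i})$ in $|\cdot|_*$. The derivative $\partial^i_\tau\log Z^\tau$ is a linear combination of products of such ratios whose orders sum to $i$, so it obeys the same bound. Hence for a sufficiently large constant $i_0$, uniformly in $\tau$,
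\[
\|\partial_\tau^{i_0}\log Z^\tau\|\le e^{O(N)}O_{i_0}(\eta^{\sqrt{i_0}})=O(\eta).
\]

By Taylor's theorem, it remains to bound the derivatives of orders $1\le i<i_0$ at $\tau=0$ by $O(\eta)$ in $\|\cdot\|$. The same integration does this, provided that $\|Z(u_Y)/Z\|=O_m(1)$ for $|Y|=m$.

To see this, repeat the proof of Lemma~\ref{lem:raise} with $b_Q=2Bm$ on the $O(m)$ cells within distance $R$ of $Y$, and with $T=\log N/(2Bm)$. For $|t|\le T$ we have $|u_t|\le N$, so \eqref{eq:KS} gives $h(t)=O_m(N)$. Thus
\[
\log\|Z(u_Y)/Z\|_{N,\sqrt\rho}=O_m(N/\sqrt{\log N})
\]
for all large $N$, uniformly in $S$ and $Y$. So the $k$th term of $\|Z(u_Y)/Z\|_{N,\rho}$ is at most $\rho^{k/2}e^{o(k)+O_m(1)}$, and these terms sum to $O_m(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, \emph{J. ACM} 41 (1994).

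\bibitem{Bakhvalov} N. S. Bakhvalov, On the approximate calculation of multiple integrals (1959), English translation in \emph{J. Complexity} 31 (2015).

\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{CCLZ} X. Chen, Z. Chen, K. Liu and X. Zhang, Subquadratic counting via perfect marginal sampling, arXiv:2604.02235.

\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, Completely analytical Gibbs fields, in \emph{Statistical Physics and Dynamical Systems}, Birkh\"auser, 1985.

\bibitem{FGKKP} T. Friedrich, A. G\"obel, M. Katzmann, M. S. Krejca and M. Pappik, Algorithms for hard-constraint point processes via discretization, COCOON 2022.

\bibitem{spectral} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps, arXiv:2606.28009.

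\bibitem{Heinrich} S. Heinrich, Multilevel Monte Carlo methods, in \emph{Large-Scale Scientific Computing}, Springer, 2001.

\bibitem{HM} D. S. Hochbaum and W. Maass, Approximation schemes for covering and packing problems in image processing and VLSI, \emph{J. ACM} 32 (1985).

\bibitem{HB} D. Holzm\"uller and F. Bach, Convergence rates for non-log-concave sampling and log-partition estimation, arXiv:2303.03237.

\bibitem{JMR} M. Jenssen, M. Michelen and M. Ravichandran, Quasipolynomial-time algorithms for Gibbs point processes, arXiv:2209.10453.

\bibitem{MPcc} M. Michelen and W. Perkins, Potential-weighted connective constants and uniqueness of Gibbs measures, arXiv:2109.01094.

\bibitem{MPssm} M. Michelen and W. Perkins, Strong spatial mixing for repulsive point processes, arXiv:2202.08753.

\bibitem{PR} V. Patel and G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, \emph{SIAM J. Comput.} 46 (2017).

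\bibitem{PY} A. Procacci and S. A. Yuhjtman, Convergence of Mayer and virial expansions and the Penrose tree-graph identity, \emph{Lett. Math. Phys.} 107 (2017).

\bibitem{Regts} G. Regts, Absence of zeros implies strong spatial mixing, \emph{Probab. Theory Related Fields} 186 (2023).

\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, World Scientific, 1999.

\bibitem{Ruelle70} D. Ruelle, Superstable interactions in classical statistical mechanics, \emph{Comm. Math. Phys.} 18 (1970).

\bibitem{Smolyak} S. A. Smolyak, Quadrature and interpolation formulas for tensor products of certain classes of functions, \emph{Dokl. Akad. Nauk SSSR} 148 (1963).

\bibitem{YZ} Y. Yin and X. Zhang, Deterministic approximate counting beyond bounded degree, arXiv:2611.41741.

\end{thebibliography}

\end{document}
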